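# A Characterization of the Solvability of the $L^p$ Mixed Problem in Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^n$, and let $D$ be any measurable subset of $\partial\Omega$ of positive measure. We consider the mixed problem with Dirichlet data in $W^{1,p}$ on $D$ and Neumann data in $L^p$ on $\partial\Omega\setminus D$. We prove that it is solvable for some $p>1$ if and only if $D$ satisfies a scale-invariant covering condition involving only surface measure. Every Ahlfors regular set satisfies the condition, however rough its boundary. The result applies to the Laplacian, and to every real symmetric operator whose regularity and Neumann problems are solvable. For the Laplacian in a $C^1$ domain with a Lipschitz interface, we obtain the sharp range $1<p<2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary. Let $\mathcal L=\operatorname{div}A\nabla$, where $A$ is real, symmetric, bounded, measurable and uniformly elliptic. Given a measurable set $D\subset\partial\Omega$, the mixed problem is
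$$
\mathcal Lu=0\ \text{ in }\Omega,\qquad u=f\ \text{ a.e. on }D,\qquad \frac{\partial u}{\partial\nu}=g\ \text{ a.e. on }\partial\Omega\setminus D.\tag{1.1}
$$
Put $\mathcal E(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi\,dx$. For $h\in L^1(\partial\Omega)$, the statement $\partial u/\partial\nu=h$ means that $\mathcal E(u,\varphi)=\int h\varphi\,d\sigma$ for all Lipschitz $\varphi$.

We say that $(M)_p$ is solvable if, for all Lipschitz $f$ and bounded $g$, problem (1.1) has a solution $u\in W^{1,2}(\Omega)$ with
$$
\|N(\nabla u)\|_p\le C\big(\|\nabla_tf\|_p+\|g\|_p\big).\tag{1.2}
$$
The norms are those of $L^p(\partial\Omega)$, and $N$ is the nontangential maximal function formed with $L^2$ averages, as in [KP]. The case $D=\partial\Omega$ is the regularity problem $(R)_p$. The case $D=\emptyset$, with $g$ of mean zero, is the Neumann problem $(N)_p$. For the Laplacian both are solvable when $1<p\le2$ [V, DK].

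The mixed problem in Lipschitz domains is Problem 3.2.15 in Kenig's list [K]. It was solved for creased domains by Brown [B], and for certain planar domains in [LCB]. Ott and Brown [OB] proved solvability for $p$ near 1 when the interface between $D$ and its complement is a Lipschitz surface. Taylor, Ott and Brown [TOB] allowed an open set $D$ with a corkscrew condition, whose interface is Ahlfors regular of dimension close to $n-2$. Variable coefficients are studied by Dong and Ulmer [DU]. To our knowledge, all earlier results for general Lipschitz domains restrict the interface, and no characterization of the possible sets $D$ was known.

In this paper we determine these sets. Write $|E|=\sigma(E)$ and $I(P,r)=B(P,r)\cap\partial\Omega$ for $P\in\partial\Omega$. We call $D$ **admissible** if there are $s<n-2$, $C_0\ge1$ and $r_0>0$ with the following property. For each $P\in\partial\Omega$ and $0<r<r_0$, the set $D\cap I(P,r)$ is covered, up to measure zero, by a countable (possibly empty) family $I(P_j,r_j)$ such that
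$$
r_j\le C_0r,\qquad |D\cap I(P_j,r_j)|\ge C_0^{-1}r_j^{n-1},\qquad \sum_j\Big(\frac{r_j}{r}\Big)^s\le C_0.\tag{1.3}
$$

**Main Theorem.** *Suppose that, for some $q_0>1$, the problems $(R)_q$ and $(N)_q$ for $\mathcal L$ on $\Omega$ are solvable for $1<q\le q_0$. Let $D\subset\partial\Omega$ be measurable, with $|D|>0$. The following are equivalent.*

*(a) $(M)_p$ is solvable for some $1<p<\infty$.*

*(b) There is $p_0>1$ such that $(M)_p$ is solvable for all $1<p<p_0$.*

*(c) $D$ is admissible.*

In particular, the answer is the same for all such operators. We mention three special cases.

First, suppose that
$$
|D\cap I(P,r)|\ge c\,r^{n-1}\quad\text{for all }P\in D\text{ and }0<r<r_0.\tag{1.4}
$$
Then $D$ is admissible, since one ball suffices in (1.3). Thus the hypothesis on the interface in [TOB] can be removed. The interface may have any dimension, and $D$ need not have interior points.

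Second, if $n=2$, then $s<0$ and (1.3) forces $r_j\ge cr$. So in the plane (1.4) is also necessary, after $D$ is changed on a null set.

Third, let $D$ be the cusp $\{(x_1,x'',0):0\le x_1\le1,\ |x''|\le x_1^2\}$ in a flat part of $\partial\Omega$. If $n\ge4$, it is admissible with $s=1$, although (1.4) fails. If $n=3$, the balls needed to cover $D\cap I(0,r)$ have $r_j\le Cr^2$. Then (1.3) would give $r^3\le C\sum r_j^2\le Cr^{4-s}$, which is false for $s<1$ and small $r$. Hence in $\mathbb R^3$ a single cusp destroys solvability for every $p$.

The Main Theorem does not identify the best $p_0$. We can do so in the following setting. Say that $D$ has a *Lipschitz interface* if, near each point of its boundary and in suitable coordinates,
$$\Omega=\{x_n>\psi(x')\},\qquad D=\partial\Omega\cap\{x_1>\phi(x_2,\dots,x_{n-1})\},$$
with $\psi$ and $\phi$ Lipschitz.

**Theorem 1.5.** *Let $\mathcal L=\Delta$, let $\Omega$ be a $C^1$ domain, and let $D\ne\emptyset$ have a Lipschitz interface. Then $(M)_p$ is solvable for all $1<p<2$.*

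For general Lipschitz interfaces, the previous range was $1<p<n/(n-1)$, due to Brown and Croyle [BC] and to Dong and Li [DL]. The exponent 2 cannot be reached, because solutions behave like $\operatorname{Re}(x_1+ix_n)^{1/2}$ even at a smooth interface.

Our method comes from Shen's paper [S1] on the Dirichlet and regularity problems. There a solution is compared with the Green function, so that the weight properties of $\mathcal L$-harmonic measure can be applied to it. A decomposition into maximal dyadic cubes then gives a good-$\lambda$ inequality, in the spirit of [CP].

We apply these two steps to the flux of a positive solution through $D$. In Section 2, comparison with the Green function bounds this flux from below wherever $D$ has substantial measure. The use of such a lower bound recalls [DJ, BL]. In Section 3 we prove the good-$\lambda$ inequality, using (1.3) to cross the scales at which $D$ has little measure, and we conclude as in Gehring's lemma [G]. The same lower bound gives the necessity of (1.3) in Section 4. An alternative between large and small sets, somewhat like (1.3), is known for Hardy's inequality [KZ]. Theorem 1.5 is proved in Section 5.

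## 2. Estimates for the flux

We assume the hypotheses of the Main Theorem throughout. All radii are small in terms of the Lipschitz character of $\Omega$. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and choose $X(P,r)\in\Omega\cap B(P,r)$ with $\delta(X(P,r))\ge cr$.

We recall some facts from [K, KP]. If $u$ is a solution with $N(\nabla u)\in L^p$, $p>1$, then $\|\partial u/\partial\nu\|_p\le C\|N(\nabla u)\|_p$. Since $(R)_{q_0}$ is solvable, so is the $L^{q_0'}$ Dirichlet problem. Hence the $\mathcal L$-harmonic measure has a density $K(X,\cdot)$, and
$$
\|K(X,\cdot)\|_{q_0}\le C\,\delta(X)^{-(n-1)/q_0'}.\tag{2.1}
$$
This density is an $A_\infty$ weight. In particular it is positive a.e., and for each $\tau>0$ there is $c_\tau>0$ such that
$$
\big|\{y\in I(P,r):K(X(P,r),y)<c_\tau r^{1-n}\}\big|\le\tau r^{n-1}.\tag{2.2}
$$

We use an averaged Green function. Let $B_X=B(X,\delta(X)/2)$, and let $w_X\in W_0^{1,2}(\Omega)$ solve $-\mathcal Lw_X=\delta(X)^{-2}\chi_{B_X}$. The standard Green function and boundary Hölder estimates give, for some $\gamma>0$,
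$$
w_X\ge c\ \text{ on }B_X,\qquad 0\le w_X(x)\le C\min\{1,(\delta(x)/\delta(X))^\gamma\}.\tag{2.3}
$$
Subtracting from $\varphi$ the solution with the same boundary values, we find
$$
\mathcal E(w_X,\varphi)=\delta(X)^{-2}\int_{B_X}\varphi\,dx-\int_{\partial\Omega}\varphi\,h_X\,d\sigma,\tag{2.4}
$$
where
$$h_X=\delta(X)^{-2}\int_{B_X}K(Y,\cdot)\,dY\approx\delta(X)^{n-2}K(X,\cdot).$$
By approximation, (2.4) and the definition of $\partial u/\partial\nu$ extend to all bounded $\varphi\in W^{1,2}(\Omega)$.

Let $H_D$ be the space of functions in $W^{1,2}(\Omega)$ whose trace vanishes a.e. on $D$. Since $|D|>0$, the form $\mathcal E$ is coercive on $H_D$. For $g\in L^\infty(\partial\Omega)$, define $u=u_g\in H_D$ by
$$
\mathcal E(u,\varphi)=\int_{\partial\Omega}g\varphi\,d\sigma\quad\text{for all }\varphi\in H_D.\tag{2.5}
$$

In this section and the next we assume $g\ge0$. Testing with the negative part of $u$ shows that $u\ge0$. Put
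$$
\Lambda(\varphi)=\int_{\partial\Omega}g\varphi\,d\sigma-\mathcal E(u,\varphi),\qquad\varphi\in W^{1,2}(\Omega).\tag{2.6}
$$
If $\varphi\ge0$ is bounded, we test (2.5) with $\varphi\min(u/\varepsilon,1)$ and let $\varepsilon\to0$. This gives $\Lambda(\varphi)\ge0$. Also, $\Lambda$ vanishes on $H_D\supset W_0^{1,2}(\Omega)$.

On Lipschitz functions, $\Lambda$ is therefore given by a positive measure $\mu=\mu_g$ on $\partial\Omega$, of total mass $\|g\|_1$. We call $\mu$ the *flux*, and write $k=k_g$ for the density of its absolutely continuous part. At this stage $\mu$ could be singular, and it need not be carried by $D$.

**Lemma 2.7.** *Let $U\subset\partial\Omega$ be relatively open. Suppose that the sets $I_j=I(P_j,r_j)$ cover almost all of $D\cap U$, and that $\sum r_j^{n-2}<\infty$. Then $\mu\big(U\setminus\bigcup_j\overline{I_j}\big)=0$.*

*Proof.* Choose cut-off functions $0\le\psi_j\le1$, equal to 1 on $B(P_j,r_j)$ and supported in $B(P_j,2r_j)$, with $|\nabla\psi_j|\le C/r_j$. Let $\Psi_J=\sup_{j>J}\psi_j$. Then
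$$\|\Psi_J\|_{W^{1,2}}^2\le C\sum_{j>J}r_j^{n-2}\to0.$$
When $n=2$ the family is finite, and $\Psi_J=0$ for large $J$.

Let $0\le\varphi\le1$ be Lipschitz, with trace supported in $U\setminus\bigcup_{j\le J}\overline{I_j}$. Then $(\varphi-\Psi_J)_+\in H_D$, so $\Lambda(\varphi)\le\Lambda(\Psi_J)$. Take the supremum over $\varphi$, and let $J\to\infty$. ∎

**Lemma 2.8.** *For every $X\in\Omega$,*
$$
k\ge c\,u(X)\,\delta(X)^{n-2}K(X,\cdot)\quad\text{a.e. on }D.\tag{2.9}
$$
*Consequently, if $|D\cap I(P,r)|\ge\tau r^{n-1}$, then*
$$
\Big|\Big\{y\in I(P,r):k(y)\ge c_\tau\frac{u(X(P,r))}{r}\Big\}\Big|\ge\frac\tau2\,r^{n-1}.\tag{2.10}
$$

*Proof.* By Harnack's inequality, (2.3) and the maximum principle, the function $v=u-c\,u(X)w_X$ is nonnegative if $c$ is small.

Let $\varphi\ge0$ be Lipschitz and vanish on $B_X$. Put $\varphi_\varepsilon=\varphi\,(1-v/\varepsilon)_+$. Then $0\le\varphi_\varepsilon\le\varphi$, with equality $\varphi_\varepsilon=\varphi$ a.e. on $D$. By (2.4) and (2.6),
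$$
\mathcal E(v,\varphi_\varepsilon)\ge-\Lambda(\varphi)+c\,u(X)\int_D\varphi\,h_X\,d\sigma.
$$
On the other hand,
$$
\mathcal E(v,\varphi_\varepsilon)\le\int_\Omega(1-v/\varepsilon)_+\,A\nabla v\cdot\nabla\varphi\,dx.
$$
The last integral tends to 0 with $\varepsilon$, since $\nabla v=0$ a.e. on $\{v=0\}$.Thus $d\mu\ge c\,u(X)h_X\chi_D\,d\sigma$, which proves (2.9). Estimate (2.10) follows from (2.2). ∎

**Lemma 2.11.** *There is $\alpha\ge2$ such that, with $X=X(P,r)$,*
$$
u(x)\le Cu(X)+C\int_{\delta(x)}^{\alpha r}\Big(\int_{\partial\Omega\cap B(x,t)}g\,d\sigma\Big)\frac{dt}{t^{n-1}}\quad\text{for }x\in\Omega\cap B(P,r),\tag{2.12}
$$
*and*
$$
\mu(I(P,r))\le Cr^{n-2}u(X)+C\int_{I(P,\alpha r)}g\,d\sigma.\tag{2.13}
$$

*Proof.* Flatten the boundary near $P$ by a bi-Lipschitz map, and reflect $u$ evenly. We obtain a uniformly elliptic operator $\widetilde{\mathcal L}$ with
$$-\widetilde{\mathcal L}u=2(g\,d\sigma-d\mu)\quad\text{in a ball }B_{8\rho}.$$
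Here $\rho=Cr$ is chosen so that $B_\rho$ contains the image of $\Omega\cap B(P,2r)$. We take $\alpha$ large compared with $\rho/r$.

Let $z$ be the Green potential of $2g\,d\sigma$ in $B_{8\rho}$. By [LSW], the Green function is at most $C\int_{|x-y|}^{32\rho}t^{1-n}dt$. So $z(x)$ is bounded by the last term of (2.12).

The function $(u-z)_+\le u$ is a subsolution. Harnack's inequality along chains of balls gives $u(y)\le C(r/\delta(y))^Cu(X)$. For small $\varepsilon>0$, Moser's estimate therefore yields
$$
\sup_{B_{4\rho}}(u-z)_+\le C\Big(\rho^{-n}\int_{B_{8\rho}}u^\varepsilon\,dx\Big)^{1/\varepsilon}\le C'u(X).
$$
This proves (2.12).

Next, $C'u(X)+z-u$ is a nonnegative supersolution in $B_{4\rho}$ with Riesz measure $2\mu$. It dominates the Green potential of $2\mu$ in that ball. At $X$, this potential is at least $cr^{2-n}\mu(I(P,r))$. Since $z(X)\le Cr^{2-n}\int_{I(P,\alpha r)}g\,d\sigma$, we obtain (2.13). ∎

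## 3. A good-$\lambda$ inequality

In this section $D$ is admissible. Put
$$p_1=n-1-s>1.$$

Fix a system of dyadic cubes on $\partial\Omega$ [D]. Thus we have nested Borel partitions of $\partial\Omega$ into cubes $Q$ of size $\ell(Q)=2^{-i}$, $i\ge i_0$, with
$$\operatorname{diam}Q\le\ell(Q),\qquad |Q|\approx\ell(Q)^{n-1}.$$
We take $i_0$ large. Cubes of different generations are regarded as different, and $Q\subset R$ includes the requirement $\ell(Q)\le\ell(R)$.

Choose $P_Q\in Q$, and put $I_Q=I(P_Q,4\ell(Q))$ and $X_Q=X(P_Q,\ell(Q))$. Let $\eta_0=2^{1-n}/C_0$. Call $Q$ *heavy* if $|D\cap I_Q|\ge\eta_0\ell(Q)^{n-1}$. For a cube $T$, let $\mathcal S(T)$ be the family of maximal heavy cubes contained in $T$.

**Lemma 3.1.** *The cubes of $\mathcal S(T)$ cover $\mu$-almost all of $T$. For every cube $R\subset T$,*
$$
\sum_{S\in\mathcal S(T),\ S\subset R}\ell(S)^s\le C\ell(R)^s.\tag{3.2}
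$$

*Proof.* Apply (1.3) to a bounded number of balls of radius $\ell(R)/C_0$. We obtain sets $I_j=I(P_j,r_j)$ that cover almost all of $D\cap I(P_R,5\ell(R))$ and satisfy
$$
r_j\le\ell(R),\qquad|D\cap I_j|\ge C_0^{-1}r_j^{n-1},\qquad\sum_jr_j^s\le C\ell(R)^s.
$$
If $r_j\le\ell(Q)<2r_j$ and $\operatorname{dist}(Q,I_j)\le r_j$, then $I_j\subset I_Q$, and so $Q$ is heavy. With $R=T$, this observation and Lemma 2.7 prove the first assertion.

Now let $S\in\mathcal S(T)$ with $S\subset R$. Every $I_j$ that meets $I_S$ has $r_j<4\ell(S)$. Otherwise the same observation would give a larger heavy cube between $S$ and $R$. Since $S$ is heavy,
$$
\ell(S)^s\le C\ell(S)^{s-n+1}|D\cap I_S|\le C\ell(S)^{s-n+1}\sum_{j:\,I_j\cap I_S\ne\emptyset}r_j^{n-1}.
$$
For fixed $j$, only boundedly many cubes $S$ of each size $\ell(S)>r_j/4$ occur. Because $s<n-1$, summing in $S$ gives at most $C\sum_jr_j^s$. ∎

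Call $T$ *light* if $|D\cap I_T|<\eta\,\ell(T)^{n-1}$, where $0<\eta<\eta_0$. If $T$ is light and $S\in\mathcal S(T)$, then $S\ne T$ and $I_S\subset I_T$. Hence $\ell(S)^{n-1}\le(\eta/\eta_0)\ell(T)^{n-1}$. In view of (3.2), we can fix $\eta$ so small that
$$
|E_T|\ge\tfrac12|T|,\qquad\text{where }E_T=T\setminus\bigcup_{S\in\mathcal S(T)}S.\tag{3.3}
$$

We now build a family $\mathcal T$ of cubes, starting from those of generation $i_0$. The successors of a light cube $T\in\mathcal T$ are the cubes of $\mathcal S(T)$. The successors of any other cube in $\mathcal T$ are its dyadic children. This family has three properties.

- By Lemma 3.1, $\mu$-almost every point lies in arbitrarily small cubes of $\mathcal T$.
- The sets $E_T$, for light $T\in\mathcal T$, are disjoint.
- Each light cube of $\mathcal T$ is of generation $i_0$, or is a dyadic child of a cube that is not light.

Let $M$ be the Hardy–Littlewood maximal operator on $\partial\Omega$, and put
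$$
a_R=\ell(R)^{1-n}\int_{I(P_R,2\alpha\ell(R))}g\,d\sigma\le C\inf_RMg.
$$
Let $\mathcal S$ be the union of the families $\mathcal S(T)$ over all light $T\in\mathcal T$. For such $T$ and $S\in\mathcal S(T)$, define
$$
b_S=\sum_{R:\ S\subset R\subset T}\frac{\ell(R)}{\ell(S)}\,a_R.
$$

**Lemma 3.4.** *If $1<p<p_1$, then $\sum_{S\in\mathcal S}b_S^p|S|\le C_p\|g\|_p^p$.*

*Proof.* Since $p<p_1$, Hölder's inequality gives
$$b_S^p\le C_p\sum_{S\subset R\subset T}\big(\ell(R)/\ell(S)\big)^{p_1}a_R^p.$$
The sum in the lemma is therefore at most $C_p\sum_Rc_Ra_R^p$, where
$$
c_R=\ell(R)^{p_1}\sum_{(T,S):\ S\subset R\subset T}\ell(S)^s.
$$
By Carleson's embedding lemma, it is enough to prove that $\sum_{R\subset R_0}c_R\le C|R_0|$ for every cube $R_0$.

Sum the geometric series in $R$ first. By (3.2) and (3.3), the pairs with $T\subset R_0$ contribute at most
$$C\sum_{T\subset R_0}|T|\le2C\sum_{T\subset R_0}|E_T|\le2C|R_0|.$$
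There is at most one light $T\in\mathcal T$ that strictly contains $R_0$ and has a successor inside $R_0$. By (3.2), it contributes at most $C\ell(R_0)^{p_1+s}\le C|R_0|$. ∎

The quantity on which we stop is
$$
m(Q)=\frac{u(X_Q)}{\ell(Q)}+a_Q.
$$
By (2.13) and Harnack's inequality,
$$
\mu(Q)\le C_1m(Q)|Q|,\qquad m(Q')\le Cm(Q)\ \text{ if }Q'\text{ is a child of }Q.\tag{3.5}
$$
We may assume $C_1\ge1$. Estimate (2.12), with $x=X_S$, $P=P_S$ and $r=\ell(T)$, gives
$$
m(S)\le C\max\Big\{\frac{\ell(T)}{\ell(S)}m(T),\ b_S\Big\}\quad\text{for light }T\in\mathcal T\text{ and }S\in\mathcal S(T).\tag{3.6}
$$
Integrating (2.9) over $D$, we also see that $m(Q)\le\lambda_0:=C\|g\|_1$ for the cubes of generation $i_0$.

Let $F_0(y)$ be the supremum of $u(X_Q)/\ell(Q)$ over all cubes $Q\ni y$ that are not light, with $\sup\emptyset=0$. If $F_0(y)>t$, then $M\chi_{\{k>ct\}}(y)\ge c$ by (2.10). Therefore
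$$
|\{F_0>t\}|\le C|\{k>ct\}|\quad\text{for all }t>0.\tag{3.7}
$$
Put $F=F_0+Mg+\lambda_0$. By (3.7), $F\in L^1(\partial\Omega)$. The third property of $\mathcal T$ and (3.5) show that
$$
m(Q)\le C\inf_QF\quad\text{for every }Q\in\mathcal T.\tag{3.8}
$$

Finally, set $k=\infty$ on a null set that carries the singular part of $\mu$. Then, for $\mu$-a.e. $y$, the ratio $\mu(Q)/|Q|$ tends to $k(y)$ as $Q$ shrinks to $y$.

**Lemma 3.9.** *For all $\lambda>\lambda_0$,*
$$
\mu\{k>C_1\lambda\}\le C\lambda^{1-p_1}\int_{\partial\Omega}\min(F,\lambda)^{p_1}\,d\sigma+C\sum_{S\in\mathcal S,\ b_S>c\lambda}b_S|S|.\tag{3.10}
$$

*Proof.* Consider the maximal cubes $S\in\mathcal T$ with $m(S)>\lambda$. By (3.5), they cover $\mu$-almost all of $\{k>C_1\lambda\}$. Each of them is a successor of a cube $T\in\mathcal T$ with $m(T)\le\lambda$.

Suppose first that $T$ is not light. Then $\mu(S)\le C\lambda|S|$ by (3.5), and $F>c\lambda$ on $S$ by (3.8). These cubes contribute at most $C\lambda|\{F>c\lambda\}|$, which is bounded by the first term in (3.10).

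Suppose next that $T$ is light. If the maximum in (3.6) is $b_S$, then $b_S>c\lambda$ and $\mu(S)\le Cb_S|S|$. These cubes are accounted for by the second term.

For the remaining cubes we have
$$
\mu(S)\le C\lambda^{1-p_1}m(S)^{p_1}|S|\le C\lambda^{1-p_1}m(T)^{p_1}\ell(T)^{p_1}\ell(S)^s.
$$
Fix $T$ and sum in $S$. By (3.2), (3.3), (3.8) and the bound $m(T)\le\lambda$, the result is at most
$$
C\lambda^{1-p_1}m(T)^{p_1}|T|\le C\lambda^{1-p_1}\int_{E_T}\min(F,\lambda)^{p_1}\,d\sigma.
$$
The sets $E_T$ are disjoint, so (3.10) follows. ∎

**Theorem 3.11.** *If $D$ is admissible, there is $p_2>1$ such that, for $1<p<p_2$ and all bounded $g\ge0$,*
$$
d\mu_g=k_g\,d\sigma,\qquad k_g=0\ \text{ a.e. on }\partial\Omega\setminus D,\qquad\|k_g\|_p\le C_p\|g\|_p.\tag{3.12}
$$

*Proof.* Let $\lambda\to\infty$ in (3.10). The first term tends to 0 by dominated convergence, since $F\in L^1$. The second tends to 0 by Lemma 3.4. Thus $\mu$ has no singular part.

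Let $P$ be a point of density of $\partial\Omega\setminus D$. As $r\to0$, the balls in (1.3) that meet $I(P,r)$ satisfy
$$r_j^{n-1}\le C_0|D\cap I(P,3C_0r)|=o(r^{n-1}).$$
The last condition in (1.3) then gives $\sum r_j^{n-1}=o(r^{n-1})$. By Lemma 2.7, the set $\{k>0\}$ has density zero at $P$. This proves the second assertion.

Now let $p=1+\varepsilon$, where $0<\varepsilon\le\min\{1,(p_1-1)/2\}$. For $L>0$,
$$
\varepsilon\int_0^L\lambda^{\varepsilon-p_1}\min(F,\lambda)^{p_1}\,d\lambda\le C\varepsilon\min(F,L)^p,
$$
with $C$ independent of $\varepsilon$.

Integrate $\varepsilon\lambda^{\varepsilon-1}\mu\{k>C_1\lambda\}$ over $(0,L)$. Use (3.10) when $\lambda>\lambda_0$, and $\mu(\partial\Omega)=\|g\|_1$ otherwise. With Lemma 3.4 and then (3.7), we obtain
$$
\begin{aligned}
\int\min(k,L)^p\,d\sigma&\le\int\min(k,C_1L)^\varepsilon\,d\mu\\
&\le C\varepsilon\int\min(F,L)^p\,d\sigma+C_p\|g\|_p^p\\
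&\le C_2\,\varepsilon\int\min(k,L)^p\,d\sigma+C_p\|g\|_p^p.
\end{aligned}
$$
The constant $C_2$ does not depend on $\varepsilon$ or $L$. If $C_2\varepsilon\le1/2$, we absorb the first term on the right and let $L\to\infty$. ∎

## 4. The proof of the Main Theorem

**Lemma 4.1.** *If $1<p<\infty$ and $(M)_p$ is solvable, then (3.12) holds. Conversely, if $1<p\le q_0$ and (3.12) holds, then $(M)_p$ is solvable.*

*Proof.* A solution of (1.1) in $W^{1,2}(\Omega)$ with $f=0$ satisfies (2.5) for bounded $\varphi\in H_D$. Hence it equals $u_g$. Its flux is $(g-\partial u/\partial\nu)\,d\sigma$, so (1.2) gives (3.12).

For the converse we use the following observation. Suppose that $v\in H_D$ and $h\in L^1(\partial\Omega)$ satisfy $\mathcal E(v,\varphi)=\int h\varphi\,d\sigma$ for all bounded $\varphi\in H_D$. Then
$$
\|v\|_{L^1(\Omega)}\le C\|h\|_1.\tag{4.2}
$$
Indeed, take for $\varphi$ the variational solution in $H_D$ with interior right side $\operatorname{sgn}v$. It is bounded by De Giorgi's estimate. The same argument applies to the Neumann problem, modulo constants. By approximation, the estimate of $(N)_p$ thus holds for every $W^{1,2}$ solution whose conormal derivative is in $L^p$.

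Assume (3.12), and extend $g\mapsto k_g$ linearly to all bounded $g$. Then $\partial u_g/\partial\nu=g-k_g$, which equals $g$ a.e. off $D$. By $(N)_p$,
$$\|N(\nabla u_g)\|_p\le C\|g\|_p.$$

Given $f$, let $u_1$ solve the Dirichlet problem with data $f$, and put $h=\partial u_1/\partial\nu$. By $(R)_p$,
$$\|N(\nabla u_1)\|_p+\|h\|_p\le C\|\nabla_tf\|_p.$$
Define $u_2\in H_D$ by $\mathcal E(u_2,\varphi)=\int g\varphi\,d\sigma-\mathcal E(u_1,\varphi)$ for $\varphi\in H_D$.

Choose bounded $g_j\to g-h$ in $L^p$. By (4.2), $u_{g_j}\to u_2$ in $L^1(\Omega)$. Also, $\|N(\nabla u_{g_i}-\nabla u_{g_j})\|_p\to0$. Hence $\|N(\nabla u_2)\|_p\le C\|g-h\|_p$, and $\partial u_2/\partial\nu=g-h$ a.e. off $D$. The function $u_1+u_2$ satisfies (1.1) and (1.2). ∎

The next lemma shows that, if $(M)_p$ is solvable, positive solutions decay very slowly across scales where $D$ has little measure. The important point is that $c_0$ does not depend on $\theta$.

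**Lemma 4.3.** *Suppose that (3.12) holds for some $p>1$. There is $c_0\in(0,1)$ such that, for every small $\theta>0$, some $\eta>0$ has the following property. If $|D\cap I(P,\alpha r)|\le\eta r^{n-1}$, then*
$$
u_g(X(P,\theta r))\ge c_0\,u_g(X(P,r))\quad\text{for all bounded }g\ge0.\tag{4.4}
$$
*Under the same condition, there is a bounded $g_0\ge0$ with*
$$
\|g_0\|_p^p\le C_\theta\,r^{n-1-p},\qquad u_{g_0}(X(P,r))\ge c_\theta.\tag{4.5}
$$

*Proof.* Write $X=X(P,r)$ and $Y=X(P,\theta r)$. Let $g_0=\min(h_X,L/r)$, where $L$ will be large. We have $\|h_X\|_1\le Cr^{n-2}$, and (2.1) gives $\|h_X\|_{q_0}^{q_0}\le Cr^{n-1-q_0}$. Therefore
$$
\|g_0\|_p^p\le CL^{p-1}r^{n-1-p},\qquad\|h_X-g_0\|_1\le CL^{1-q_0}r^{n-2}.
$$

The function $v=w_X+u_{g_0}\in H_D$ is nonnegative and satisfies
$$
\mathcal E(v,\varphi)=\delta(X)^{-2}\int_{B_X}\varphi\,dx-\int_{\partial\Omega}\varphi\,\kappa\,d\sigma,\qquad\kappa=h_X-g_0+k_{g_0}\ge0.\tag{4.6}
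$$
Since $k_{g_0}$ vanishes off $D$, Hölder's inequality and (3.12) give
$$
r^{2-n}\int_{I(P,\alpha r)}\kappa\,d\sigma\le CL^{1-q_0}+C(L\eta)^{1/p'}.\tag{4.7}
$$

Put $V=\sup_{B_X}v$. By (2.3) and Harnack's inequality, $V\ge c$ and $\inf_{B_X}v\ge cV$.

Reflect as in Lemma 2.11, and let $z$ be the Green potential of $2\kappa\,d\sigma$ in $B_{8\rho}$. Then $v+z$ is a nonnegative supersolution. The weak Harnack inequality gives $v(Y)+z(Y)\ge2c_1V$, with $c_1$ independent of $\theta$. Moreover, $z(Y)$ is at most $C_\theta$ times the left side of (4.7). Choosing $L$ large and then $\eta$ small, we get
$$
v(Y)\ge c_1V.\tag{4.8}
$$

Let $u=u_g$ and $t=V^{-1}\inf_{B_X}u$. The function $\zeta=\min\{(tv-u)_+,1\}$ belongs to $H_D$ and vanishes on $B_X$. By (4.6) and (2.5),
$$\mathcal E(\zeta,\zeta)=\mathcal E(tv-u,\zeta)\le0.$$
Thus $u\ge tv$. Now (4.8) and Harnack's inequality on $B_X$ give (4.4).

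Finally, (4.8) and (2.3) show that $u_{g_0}(Y)\ge c_1V-C\theta^\gamma\ge c$ when $\theta$ is small. Harnack's inequality then gives (4.5). ∎

**Proof of the Main Theorem.** Theorem 3.11 and Lemma 4.1 show that (c) implies (b), with $p_0=\min(p_2,q_0)$. Clearly (b) implies (a).

Assume (a), so that (3.12) holds. Choose $\beta>0$ so small that
$$s=n-1-p+\beta p<n-2.$$
Choose a small $\theta$ with $\theta^\beta\le c_0$, and let $\eta$ be given by Lemma 4.3. We may decrease $\eta$ so that $|I(y,\alpha t)|\ge2\eta t^{n-1}$ for all $y\in\partial\Omega$ and small $t$.

Fix $P$ and a small $r$. If $|D\cap I(P,\alpha r)|>\eta r^{n-1}$, the single set $I(P,\alpha r)$ gives the required cover. Otherwise, let $u=u_{g_0}$ and $k=k_{g_0}$, with $g_0$ as in (4.5).

For each point of density $y$ of $D$ in $I(P,r)$, let $r_y$ be the largest of the numbers $\theta^ir$, $i\ge0$, for which
$$
|D\cap I(y,\alpha r_y)|>\eta\,r_y^{n-1}.
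$$
By (4.5) and Harnack's inequality, $u(X(y,r))\ge c$. Estimate (4.4) applies at $y$ for each radius $\theta^ir>r_y$. Hence
$$
u(X(y,r_y))\ge c\,(r_y/r)^\beta.
$$
Together with (2.10), this gives
$$
\int_{I(y,\alpha r_y)}k^p\,d\sigma\ge c\,r_y^{n-1-p}(r_y/r)^{\beta p}=c\,r^{n-1-p}(r_y/r)^s.
$$

By Vitali's lemma, we can select disjoint sets $I(y_j,\alpha r_{y_j})$ such that the sets $I(y_j,5\alpha r_{y_j})$ cover almost all of $D\cap I(P,r)$. Summing in $j$, and using (3.12) and (4.5), we obtain
$$
\sum_j(r_{y_j}/r)^s\le Cr^{p-n+1}\|k\|_p^p\le C.
$$
This cover satisfies (1.3), so $D$ is admissible. ∎

## 5. The proof of Theorem 1.5

We now assume the hypotheses of Theorem 1.5, so that we may take $q_0=2$. The set $D$ satisfies (1.4). By Theorem 3.11, each flux is absolutely continuous and carried by $D$.

Let $\Gamma$ be the interface and $d(x)=\operatorname{dist}(x,\Gamma)$. As before, $g\ge0$ is bounded and $u=u_g$. Below, $C_3$ denotes a sufficiently large constant. The first lemma uses translations, as in Savaré [Sa] and in [BC].

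**Lemma 5.1.** *Let $0<\varepsilon<1$, $P\in\Gamma$ and $0<t<r<r_\varepsilon$. If $g=0$ on $I(P,C_3r)$, then*
$$
\int_{\Omega\cap B(P,r)\cap\{d<t\}}|\nabla u|^2\,dx\le C_\varepsilon\Big(\frac tr\Big)^{1-\varepsilon}r^{n-2}u(X(P,r))^2.\tag{5.2}
$$

*Proof.* Flatten the boundary by $x\mapsto(x',x_n-\psi(x'))$. The new operator has continuous coefficients, and $D$ becomes $\{x_n=0,\ x_1>\phi\}$. All half-balls below are centered on $\Gamma$.

Consider first a solution $v\ge0$ of a constant coefficient equation in $B_4^+$, with zero mixed data on the flat boundary. Normalize it by $\int_{B_4^+}|\nabla v|^2=1$. Since $v=0$ on $D$, we have $\|v\|_{W^{1,2}(B_4^+)}\le C$. We claim that
$$
\int_{B_1^+\cap\{d<t\}}|\nabla v|^2\,dx\le Ct.\tag{5.3}
$$

We may assume that $t$ is small. Let $A_0$ and $\mathcal E_0$ be the matrix and form of the equation. Choose $\varphi\in C_0^\infty(B_3)$ with $\varphi=1$ on $B_2$, and put
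$$W(x)=(\varphi v)(x)-(\varphi v)(x+te_1).$$
Then $W=0$ on $D$. Translation invariance and the equation give
$$
\tfrac12\mathcal E_0(W,W)=\mathcal E_0(\varphi v,W)=\int\big(v\,A_0\nabla\varphi\cdot\nabla W-W\,A_0\nabla v\cdot\nabla\varphi\big)\,dx\le Ct.
$$
In the first term of the integral, we moved the difference operator onto $vA_0\nabla\varphi\in W^{1,2}$.

Let $y\in\Gamma\cap B_{3/2}$. The flat ball $J$ with center $y-\frac t2e_1$ and radius $ct$ lies in the strip $\{\phi-t<x_1<\phi\}$, at distance at least $ct$ from $D$. On $J$ we have $W=v$.

The proof of (2.12) is local and applies to $v$. Combining it with Harnack's inequality across the Neumann part of the boundary, we get $\sup_{B^+(y,4t)}v\le C\inf_Jv$. The Caccioppoli, trace and Poincaré inequalities now give
$$
\int_{B^+(y,2t)}|\nabla v|^2\,dx\le\frac Ct\int_JW^2\,d\sigma\le C\int_{B^+(y,t)}|\nabla W|^2\,dx.
$$
Summing over a maximal $t$-separated set of points $y$ proves (5.3).

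We return to $u$. In a half-ball $B_{4\rho}^+$, let $v\ge0$ solve the equation with frozen coefficients, with zero mixed data on the flat boundary and $v=u$ on the curved boundary. Given a small $\theta$, continuity of the coefficients gives
$$\int_{B_{4\rho}^+}|\nabla(u-v)|^2\,dx\le\theta\int_{B_{4\rho}^+}|\nabla u|^2\,dx$$
for all small $\rho$. By (5.3) and scaling,
$$
\int_{B_\rho^+\cap\{d<\theta\rho\}}|\nabla u|^2\,dx\le C\theta\int_{B_{4\rho}^+}|\nabla u|^2\,dx.
$$

Let $E(t,R)$ be the integral of $|\nabla u|^2$ over $B^+(P,R)\cap\{d<t\}$. Covering $\Gamma$ by balls of radius $\rho=t/4$, we obtain
$$E(\theta t/4,R)\le C\theta\,E(t,R+2t).$$
Fix $\theta$ so that $C\theta\le(\theta/4)^{1-\varepsilon}$. Iteration gives $E(t,r)\le C(t/r)^{1-\varepsilon}E(r,5r)$. Caccioppoli's inequality and (2.12) bound $E(r,5r)$ by $Cr^{n-2}u(X(P,r))^2$. ∎

**Theorem 5.4.** *Let $1<p<2$, $P\in\partial\Omega$ and $0<r<r_p$. If $g=0$ on $I(P,10C_3r)$, then*
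$$
\Big(\frac1{r^{n-1}}\int_{I(P,r)}k^p\,d\sigma\Big)^{1/p}\le\frac C{r^{n-1}}\int_{I(P,2r)}k\,d\sigma.\tag{5.5}
$$

*Proof.* We may assume that $I(P,r)$ meets $D$. Put $m=u(X(P,r))/r$. By (1.4) and (2.10), $m$ is bounded by the right side of (5.5).

Let $y\in D\cap I(P,r)$ and $\rho=c\min(d(y),r)$, with $c$ small. Then $u$ vanishes on a large multiple of $I(y,\rho)$. The local $L^2$ estimate for harmonic functions vanishing on part of a Lipschitz boundary (see [K], or the proof of Theorem 2.9 in [S1]) states that
$$
\int_{I(y,\rho)}k^2\,d\sigma\le\frac C\rho\int_{\Omega\cap B(y,2\rho)}|\nabla u|^2\,dx.\tag{5.6}
$$

We sum (5.6) over coverings with bounded overlap. By Caccioppoli's inequality and (2.12), the integral of $k^2$ over $I(P,r)\cap\{d\ge r\}$ is at most $Cm^2r^{n-1}$.

For $t=2^{-j}r$, $j\ge1$, let $Z_t=I(P,r)\cap\{t\le d<2t\}$. If $Z_t$ is not empty, we apply Lemma 5.1 with radius $4r$ at a point of $\Gamma$ within $2r$ of $P$. This gives
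$$
\int_{Z_t}k^2\,d\sigma\le C(t/r)^{-\varepsilon}m^2r^{n-1}.
$$
Since $|Z_t|\le Ct\,r^{n-2}$, Hölder's inequality yields
$$
\int_{Z_t}k^p\,d\sigma\le C(t/r)^{1-(1+\varepsilon)p/2}\,m^pr^{n-1}.
$$
Choose $\varepsilon$ so that $(1+\varepsilon)p<2$, and sum in $j$. ∎

**Proof of Theorem 1.5.** We use Shen's real variable theorem [S2, Theorem 3.2], which is the general form of the argument in [S1, Section 3]. Applied in coordinate patches, it gives the following statement.

Let $1<p<\bar p$, and let $k\in L^1(\partial\Omega)$ and $g\in L^p(\partial\Omega)$ be nonnegative. Suppose that, for every small surface ball $I$, one can write $k=k_1+k_2$ with $k_1,k_2\ge0$ and
$$
\int_Ik_1\,d\sigma\le C\int_{CI}g\,d\sigma,\qquad\Big(\frac1{|I|}\int_Ik_2^{\bar p}\,d\sigma\Big)^{1/\bar p}\le\frac C{|I|}\int_{CI}k\,d\sigma.
$$
Then $\|k\|_p\le C(\|k\|_1+\|g\|_p)$.

Take $p<\bar p<2$ and $k=k_g$. For $I=I(P,r)$, let $g_1=g\chi_{I(P,10C_3r)}$. Let $k_1$ and $k_2$ be the flux densities of $g_1$ and $g-g_1$.

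The first hypothesis holds because $\|k_1\|_1=\|g_1\|_1$. The second follows from Theorem 5.4, since $k_2\le k$. As $\|k\|_1=\|g\|_1$, we obtain (3.12) for every $1<p<2$. Lemma 4.1 now gives the solvability of $(M)_p$. ∎
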